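\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Random Labels and the Stability of Vlasov Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the stability estimate of Golse, Mouhot and Ricci for the BBGKY hierarchy of a mean field particle system with Lipschitz continuous interaction kernel. The constants are unchanged and the numbers of particles are arbitrary. The proof takes place on a finite probability space and rests on Gronwall's lemma alone: one sequence of random pairs of particle labels represents the forces, the transport cost and the marginals. The stability of the infinite hierarchy follows by continuity, assuming only a first moment. An appendix contains a short proof of Spohn's uniqueness theorem, which extends this stability to all weak solutions.
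\end{abstract}

\maketitle

\section*{Introduction}

A large system of identical, weakly interacting particles is described approximately by a Vlasov equation. For Lipschitz continuous interactions, this can be justified by following the empirical measure of the system \cite{BH,Dob}, or by following the marginals of its distribution, which solve the BBGKY hierarchy \cite{Spohn}. An account of both methods is given in \cite{Golse}.

Golse, Mouhot and Ricci \cite{GMR} related these two descriptions. Their main result (Theorem 4.1 in \cite{GMR}) compares a system of $M$ particles with a system of $N$ particles, with a growth rate independent of $M$ and $N$. Their proof, the only one known to us, combines three earlier results: Dobrushin's theorem on measure solutions of the Vlasov equation, an expansion of the averaged tensor powers of the empirical measure into a marginal and a remainder measure, and a tensorization inequality for the Monge-Kantorovich distance.

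The purpose of this note is to prove that theorem without any of these preliminaries (see Theorem \ref{T-Main}). We couple the \emph{labels} of the particles in the two systems at time $0$, and we take independent copies of the resulting random pair of labels. The first copy measures the distance between the systems. The second copy generates the forces acting on the first. The first $m$ copies sample the two $m$-particle marginals, unless a label is repeated. Thus a single Gronwall inequality for a finite sum gives both parts of the theorem. No partial differential equation has to be solved, and no theorem on optimal transport is needed.

The Vlasov flow is then a consequence of the estimate, and the stability of the infinite hierarchy (Theorem 5.1 in \cite{GMR}) is read off from it; see Theorem \ref{T-Inf}. In \cite{GMR}, this step uses Cauchy sequences of laws of random measures, a moment of order $d+5$, and Spohn's theorem to identify the limit. None of these is required here. Spohn's theorem itself is proved in the appendix.

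The ideas being combined are classical. The Gronwall computation is Dobrushin's \cite{Dob}, reduced to finitely many atoms. Regarding a particle system as a nonlinear process on the probability space of its labels is a device of Tanaka \cite{Tanaka}; see also \cite{CDFM}. The comparison of sampling with and without replacement is found in \cite{Gru,DF}, and underlies the expansion in \cite{GMR}. Mean field flows have been constructed from stability estimates on particles in \cite{HKZ,CZ}, among other places. What this note contributes is the shorter route to the theorems of \cite{GMR}.

\section{Particle Systems and Hierarchies}

As in \cite{GMR}, the kernel $K:\bR^d\times\bR^d\to\bR^d$ is antisymmetric and satisfies
\begin{equation}\label{Lip}
|K(z,z')-K(w,w')|\le L(|z-w|+|z'-w'|)\,.
\end{equation}
Antisymmetry will be used only through $K(0,0)=0$, which gives $|K(z,z')|\le L(|z|+|z'|)$. By the Cauchy-Lipschitz theorem, the system
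\begin{equation}\label{ODE}
\dot z_i=\frac1N\sum_{j=1}^NK(z_i,z_j)\,,\qquad i=1,\ldots,N\,,
\end{equation}
generates a flow $T^N_t$ on $(\bR^d)^N$, which commutes with permutations of the particles. The empirical measure of $Z=(z_1,\ldots,z_N)$ is $\mu_Z:=\frac1N\sum_i\delta_{z_i}$.

We write $\cP_1(S)$ for the Borel probability measures with finite first moment on a metric space $S$. The symbol $\#$ denotes push-forward, and $\Pi(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. The Monge-Kantorovich distance with exponent $1$ on $\cP_1(\bR^d)$ is
$$
\dist(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\iint|x-y|\,\pi(dx\,dy)\,.
$$
For symmetric $P\in\cP_1((\bR^d)^M)$ and $Q\in\cP_1((\bR^d)^N)$, set
$$
\Dist(P,Q):=\inf_{\rho\in\Pi(P,Q)}\iint\dist(\mu_X,\mu_Y)\,\rho(dX\,dY)\,.
$$
These are the quantities called $\dist_{MK,1}$ and $\Dist_{MK,1}$ in \cite{GMR}.

If $P_N^{in}$ is symmetric, so is $P_N(t):=T^N_t\#P_N^{in}$. Its marginals $P_{N:m}(t)$ on the first $m$ particles form the solution of the BBGKY hierarchy with data $P_N^{in}$. On $(\bR^d)^m$, the constant $\Lip(\phi)$ refers to the norm $|z_1|+\ldots+|z_m|$. It is at most the Euclidean Lipschitz constant, so the estimates below hold for the latter as well.

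\section{Stability of the BBGKY Hierarchy}

\begin{theorem}[Theorem 4.1 in \cite{GMR}]\label{T-Main}
Let $M,N\ge1$, and let $P_M^{in}\in\cP_1((\bR^d)^M)$ and $Q_N^{in}\in\cP_1((\bR^d)^N)$ be symmetric. Set $P_M(t):=T^M_t\#P_M^{in}$ and $Q_N(t):=T^N_t\#Q_N^{in}$.

\smallskip\noindent
(a) For all $t\in\bR$,
$$
\Dist(P_M(t),Q_N(t))\le e^{2L|t|}\Dist(P_M^{in},Q_N^{in})\,.
$$
(b) For all $t\in\bR$, all $1\le m\le\min(M,N)$ and all bounded Lipschitz continuous $\phi$ on $(\bR^d)^m$,
$$
\begin{aligned}
|\la P_{M:m}(t)-Q_{N:m}(t),\phi\ra|\le{}&me^{2L|t|}\Lip(\phi)\Dist(P_M^{in},Q_N^{in})\\
&+m(m-1)\|\phi\|_{L^\infty}\left(\frac1M+\frac1N\right).
\end{aligned}
$$
\end{theorem}

\begin{proof}
Changing $K$ into $-K$ if necessary, assume $t\ge0$. Fix $X\in(\bR^d)^M$ and $Y\in(\bR^d)^N$, and let $x_i(t)$ and $y_j(t)$ be the components of $T^M_tX$ and $T^N_tY$.

Choose random labels $(I,J)$, with $I$ uniform on $\{1,\ldots,M\}$ and $J$ uniform on $\{1,\ldots,N\}$, such that $\bE|x_I(0)-y_J(0)|=\dist(\mu_X,\mu_Y)$. (Take an optimal coupling of these two finitely supported measures; where several particles coincide, pick one of their labels uniformly.) Let $(I_k,J_k)$, for $k=1,\ldots,\max(m,2)$, be independent copies of $(I,J)$, and put
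$$
\xi_k(t):=x_{I_k}(t)\,,\qquad\eta_k(t):=y_{J_k}(t)\,.
$$
The equations of motion \eqref{ODE} say that
$$
\dot\xi_1=\bE[K(\xi_1,\xi_2)\mid I_1,J_1]\,,\qquad\dot\eta_1=\bE[K(\eta_1,\eta_2)\mid I_1,J_1]\,.
$$
The quantity $D(t):=\bE|\xi_k(t)-\eta_k(t)|$ does not depend on $k$. By \eqref{Lip},
\begin{equation}\label{Gron}
D(t)\le D(0)+\int_0^t\bE|K(\xi_1,\xi_2)-K(\eta_1,\eta_2)|\,ds\le D(0)+2L\int_0^tD(s)\,ds\,.
\end{equation}
Since $\xi_1(t)$ and $\eta_1(t)$ have laws $\mu_{T^M_tX}$ and $\mu_{T^N_tY}$, Gronwall's lemma gives
\begin{equation}\label{Key}
\dist(\mu_{T^M_tX},\mu_{T^N_tY})\le D(t)\le e^{2Lt}\dist(\mu_X,\mu_Y)\,.
\end{equation}
Integrate against any $\rho\in\Pi(P_M^{in},Q_N^{in})$. The image of $\rho$ under the two flows couples $P_M(t)$ and $Q_N(t)$, and (a) follows.

For (b), let $\bar\phi(Z)$ be the average of $\phi(z_{i_1},\ldots,z_{i_m})$ over all $m$-tuples of distinct labels. Thus $\bar\phi(T^M_tX)$ is the mean of $\phi(\xi_1(t),\ldots,\xi_m(t))$ given that $I_1,\ldots,I_m$ are distinct. This event fails with probability $p\le\binom m2/M$, and conditioning on it moves the mean by at most $2p\|\phi\|_{L^\infty}$. The same holds for $Y$, with $N$ in place of $M$. Without conditioning, the two means differ by at most $m\Lip(\phi)D(t)$. Therefore
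$$
|\bar\phi(T^M_tX)-\bar\phi(T^N_tY)|\le me^{2Lt}\Lip(\phi)\dist(\mu_X,\mu_Y)+m(m-1)\|\phi\|_{L^\infty}\left(\tfrac1M+\tfrac1N\right).
$$
By symmetry, $\la P_M(t),\bar\phi\ra=\la P_{M:m}(t),\phi\ra$, and likewise for $Q_N$. Integrating against $\rho$ and taking the infimum over $\rho$ proves (b).
\end{proof}

The random labels have disappeared from both inequalities before we integrate in $(X,Y)$, so they need not be chosen measurably in $(X,Y)$.

By the Minkowski and Jensen inequalities, \eqref{Gron} remains true with $\bE|\cdot|$ replaced by $(\bE|\cdot|^r)^{1/r}$, for any $r\ge1$. Comparing $X$ with a single particle at rest at the origin, we obtain
\begin{equation}\label{MomN}
\la\mu_{T^M_tX},|z|^r\ra\le e^{2Lr|t|}\la\mu_X,|z|^r\ra\,.
\end{equation}

\section{Stability of the Infinite Hierarchy}

Set $\cK f(z):=\int K(z,z')f(dz')$. Integrating \eqref{Lip} against a coupling shows that
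\begin{equation}\label{Force}
\|\cK f-\cK g\|_{L^\infty}\le L\dist(f,g)\,,\qquad f,g\in\cP_1(\bR^d)\,.
\end{equation}
A family $P_m(t)\in\cP_1((\bR^d)^m)$, $m\ge1$, is a \emph{weak solution of the infinite hierarchy} if, for all $m\ge1$ and $\phi\in C^1_c((\bR^d)^m)$, the function $\la P_m(t),\phi\ra$ is differentiable on $\bR$ and
\begin{equation}\label{Hier}
\frac{d}{dt}\la P_m(t),\phi\ra=\la P_{m+1}(t),A_m\phi\ra\,,\qquad A_m\phi:=\sum_{k=1}^mK(z_k,z_{m+1})\cdot\nabla_{z_k}\phi\,.
\end{equation}

Let $\cE_1:=\cP_1(\cP_1(\bR^d))$. As in \cite{GMR}, we also write $\Dist$ for the Monge-Kantorovich distance on $\cE_1$ with cost $\dist$. For $r\ge1$, let $\cE_r$ be the set of $P\in\cE_1$ such that $\int\la f,|z|^r\ra P(df)<\infty$. The space considered in \cite{GMR} is $\cE_{d+5}$. To $P\in\cE_1$ we associate
$$
P_m:=\int f^{\otimes m}P(df)\,,\qquad m\ge1\,.
$$
For any $R\in\cP_1((\bR^d)^N)$, we denote by $\widehat R\in\cE_1$ the law of $\mu_Z$ under $R$.

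We use two textbook facts. First, $\cP_1(\bR^d)$ is complete and separable, and convergence in it means weak convergence together with convergence of the first moment \cite[Proposition 7.1.5]{AGS}. Second, if $Z_n$ consists of the first $n$ terms of an independent sequence with common law $f$, then almost surely $\mu_{Z_n}\to f$ weakly \cite[Theorem 11.4.1]{Dud}, and each finite moment converges by the strong law of large numbers.

In particular, empirical measures are dense in $\cP_1(\bR^d)$. Moreover $\dist(\mu_{Z_n},f)$ is bounded by the uniformly integrable sequence $\la\mu_{Z_n}+f,|z|\ra$. Its mean therefore tends to $0$, and is at most $2\la f,|z|\ra$. By dominated convergence, every $P\in\cE_1$ satisfies
\begin{equation}\label{LLN}
\Dist(\widehat{P_n},P)\le e_n(P):=\iint\dist(\mu_Z,f)\,f^{\otimes n}(dZ)P(df)\to0\quad\hbox{as }n\to\infty\,.
\end{equation}

Now \eqref{Key} shows that $V_t\mu_Z:=\mu_{T^N_tZ}$ depends only on the measure $\mu_Z$, and not on $N$ or on the labelling. It also shows that $V_t$ is Lipschitz continuous. Hence $V_t$ extends by continuity to a $1$-parameter group on $\cP_1(\bR^d)$, with
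\begin{equation}\label{LipV}
\dist(V_tf,V_tg)\le e^{2L|t|}\dist(f,g)\,.
\end{equation}

\begin{theorem}[Theorem 5.1 in \cite{GMR} when $r=d+5$]\label{T-Inf}
Let $r\ge1$. The formula $T^\infty_tP:=V_t\#P$ defines a $1$-parameter group on $\cE_r$. It has the following properties, for all $P,Q\in\cE_r$, and it is the only group satisfying (a).

\smallskip\noindent
(a) If $R_N\in\cP_1((\bR^d)^N)$ is symmetric and $\Dist(\widehat{R_N},P)\to0$, then
$$
\Dist(\widehat{T^N_t\#R_N},T^\infty_tP)\to0\quad\hbox{locally uniformly in }t\in\bR\,.
$$
(b) The map $t\mapsto T^\infty_tP$ is continuous for $\Dist$.

\noindent
(c) The measures $(T^\infty_tP)_m$, $m\ge1$, form a weak solution of the infinite hierarchy.

\noindent
(d) For all $t\in\bR$, one has $\Dist(T^\infty_tP,T^\infty_tQ)\le e^{2L|t|}\Dist(P,Q)$.
\end{theorem}

\begin{proof}
Approximate $f$ by empirical measures whose moments of order $r$ converge to that of $f$. Moments are weakly lower semicontinuous, so \eqref{MomN} gives
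\begin{equation}\label{Mom}
\la V_tf,|z|^r\ra\le e^{2Lr|t|}\la f,|z|^r\ra\,.
\end{equation}
Thus $T^\infty_t$ preserves $\cE_r$. Integrating \eqref{LipV} against a coupling of $P$ and $Q$ proves (d) on all of $\cE_1$. Statement (a) is a special case, because $\widehat{T^N_t\#R_N}=T^\infty_t\widehat{R_N}$. By \eqref{LLN}, every $P$ has an approximating sequence, so (a) determines the group.

Let $\phi\in C^1_c((\bR^d)^m)$ and
$$
G(f):=\la f^{\otimes(m+1)},A_m\phi\ra=\sum_{k=1}^m\la f^{\otimes m},\cK f(z_k)\cdot\nabla_{z_k}\phi\ra\,.
$$
This function is continuous on $\cP_1(\bR^d)$ by \eqref{Force}, and $|G(f)|\le C_\phi\la f,|z|\ra$. When $f$ is an empirical measure, \eqref{ODE}, \eqref{MomN} and the chain rule give, for $|s|,|t|\le\tau$,
\begin{gather}
\dist(V_tf,V_sf)\le2Le^{2L\tau}|t-s|\la f,|z|\ra\,,\label{Time}\\
\la(V_tf)^{\otimes m}-f^{\otimes m},\phi\ra=\int_0^tG(V_\sigma f)\,d\sigma\,.\label{Weak}
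\end{gather}
Both relations extend to all $f\in\cP_1(\bR^d)$ by density. Integrating \eqref{Time} against $P$ proves (b). Integrating \eqref{Weak} against $P$ proves (c), since $\sigma\mapsto\int G(V_\sigma f)P(df)$ is continuous by dominated convergence.
\end{proof}

For $m=1$, identity \eqref{Weak} says that $f(t):=V_tf$ solves the Vlasov equation $\partial_tf+\Div(f\cK f)=0$. So $V_t$ is the Vlasov flow, and $T^\infty_tP$ is by construction the statistical solution with initial law $P$.

The estimate on propagation of chaos in Theorem 3.1 (b) of \cite{GMR} is also contained in the proof of Theorem \ref{T-Main}. Condition only on the labels $I_k$, let $\mu_Y\to f$, and integrate in $X$. The result is
$$
\begin{aligned}
|\la P_{M:m}(t)-(V_tf)^{\otimes m},\phi\ra|\le{}&me^{2L|t|}\Lip(\phi)\int\dist(\mu_X,f)P_M^{in}(dX)\\
&+\frac{m(m-1)}M\|\phi\|_{L^\infty}\,.
\end{aligned}
$$

\section{Appendix: Uniqueness for the Infinite Hierarchy}

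Nothing above depends on this appendix. Its purpose is to show that Theorem \ref{T-Inf} (d) applies to arbitrary weak solutions, and not only to limits of particle systems.

\begin{theorem}[Spohn \cite{Spohn}; Theorem 6.1 in \cite{GMR} for $\cE_{d+5}$]\label{T-Spohn}
Let $P(t)\in\cE_1$, $t\in\bR$, be such that the measures $P_m(t):=\int f^{\otimes m}P(t,df)$ form a weak solution of the infinite hierarchy. Then $P(t)=V_t\#P(0)$ for all $t\in\bR$.
\end{theorem}

Uniqueness results of this kind can be deduced from superposition principles in infinite dimension \cite{ALR,PS}. We keep instead Spohn's idea of testing the $n$-th equation against the $n$-particle flow. The proof in \cite{GMR} bounds each entry of the Jacobian matrix of that flow, and then uses propagation of chaos and the density of polynomials. The first step is avoided here by using the maximum norm, and the other two by testing with Lipschitz functions of the empirical measure.

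\begin{proof}
The probability measures $P_n(t)$ are weakly continuous in $t$. Hence $\la P_n(t),g\ra$ is lower semicontinuous for each continuous $g\ge0$. This applies to $a(t):=\la P_1(t),|z|\ra$ and to
$$
\delta_n(t):=\iint\dist(\mu_Z,\mu_{Z'})\,P_{2n}(t,dZ\,dZ')\,,\qquad Z,Z'\in(\bR^d)^n\,.
$$
By the triangle inequality $\delta_n(t)\le2e_n(P(t))\le4a(t)$, and $\delta_n(t)\to0$ by \eqref{LLN}.

\smallskip\noindent
\emph{Step 1: if $a$ is bounded on $[0,\tau]$, then $P(\tau)=V_\tau\#P(0)$.} Let $K^\eps$ be a smooth mollification of $K$, which satisfies \eqref{Lip} and $|K^\eps-K|\le2L\eps$. Denote by $\cK^\eps$ and $T^{n,\eps}_s$ the corresponding operator and flow. Equip $(\bR^d)^n$ with the norm $\|Z\|:=\max_k|z_k|$. The vector field generating $T^{n,\eps}_s$ is $2L$-Lipschitz for this norm.

Take $\psi\in C^\infty_c((\bR^d)^n)$, $1$-Lipschitz for $\|\cdot\|$. Then $u(s,\cdot):=\psi\circ T^{n,\eps}_{\tau-s}$ is smooth with compact support in $[0,\tau]\times(\bR^d)^n$, and
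$$
\partial_su+\sum_{k=1}^n\cK^\eps\mu_Z(z_k)\cdot\nabla_{z_k}u=0\,,\qquad\sum_{k=1}^n|\nabla_{z_k}u|\le e^{2L\tau}\,.
$$
Under $P_{2n}(s)$, each $(Z,z'_l)$ has law $P_{n+1}(s)$. Therefore \eqref{Hier} gives
$$
\frac{d}{ds}\la P_n(s),u(s)\ra=\iint\sum_{k=1}^n(\cK\mu_{Z'}-\cK^\eps\mu_Z)(z_k)\cdot\nabla_{z_k}u(s,Z)\,P_{2n}(s,dZ\,dZ')\,.
$$
By \eqref{Force}, this derivative is at most $Le^{2L\tau}(\delta_n(s)+2\eps)$ in absolute value; in particular it is bounded. Integrate in $s$ and let $\eps\to0$. Since $T^{n,\eps}_\tau\to T^n_\tau$ by Gronwall's lemma,
\begin{equation}\label{Dual}
|\la P_n(\tau),\psi\ra-\la P_n(0),\psi\circ T^n_\tau\ra|\le Le^{2L\tau}\int_0^\tau\delta_n(s)\,ds\,.
\end{equation}
This extends to every bounded $1$-Lipschitz $\psi$: truncate $\psi$ at the levels $\pm(\ell-\|Z\|)_+$, mollify, and let $\ell\to\infty$.

Now choose $\psi(Z)=F(\mu_Z)$, with $F$ bounded and $1$-Lipschitz on $\cP_1(\bR^d)$. Then $\psi(T^n_\tau Z)=F(V_\tau\mu_Z)$, and $F\circ V_\tau$ is Lipschitz by \eqref{LipV}. Let $n\to\infty$ in \eqref{Dual}, using \eqref{LLN} on the left and dominated convergence on the right. We find $\la P(\tau),F\ra=\la P(0),F\circ V_\tau\ra$. Bounded Lipschitz functions determine a Borel probability measure, so Step 1 is proved.

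The origin of time is arbitrary and $V_t$ is a group. The theorem therefore follows once $a$ is known to be locally bounded.

\smallskip\noindent
\emph{Step 2: $a$ is locally bounded.} Let $B$ be the closed set of times near which $a$ is unbounded. On a component $\Omega$ of $\bR\setminus B$, Step 1 gives $P(t)=V_{t-s}\#P(s)$. For fixed $s\in\Omega$, the $1$-particle marginals of both sides are weakly continuous in $t$, so they agree on $\overline\Omega$. By \eqref{Mom},
$$
a(t)\le e^{2L|t-t'|}a(t')\qquad\hbox{for all }t,t'\in\overline\Omega\,.
$$
Suppose $B\ne\emptyset$. As $a$ is finite and lower semicontinuous, Baire's theorem provides a bounded open interval $U$ meeting $B$ and a constant $C$ such that $a\le C$ on $B\cap U$. Each point of $U\setminus B$ lies in a component having an endpoint in $B\cap U$. Hence $a\le Ce^{2L|U|}$ on all of $U$, which contradicts $B\cap U\ne\emptyset$.
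\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{ALR}
Z. Ammari, Q. Liard, C. Rouffort, \emph{On well-posedness and uniqueness for general hierarchy equations of Gross-Pitaevskii and Hartree type}, arXiv:1802.09041.

\bibitem{BH}
W. Braun, K. Hepp, \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles}, Comm. Math. Phys. \textbf{56} (1977), 101--113.

\bibitem{CZ}
Y.-P. Choi, X. Zhang, \emph{One dimensional singular Cucker-Smale model: uniform-in-time mean-field limit and contractivity}, arXiv:2006.07813.

\bibitem{CDFM}
M. Coghi, J.-D. Deuschel, P. K. Friz, M. Maurelli, \emph{Pathwise McKean-Vlasov theory with additive noise}, Ann. Appl. Probab. \textbf{30} (2020), 2355--2392.

\bibitem{DF}
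P. Diaconis, D. Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. \textbf{8} (1980), 745--764.

\bibitem{Dob}
R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. \textbf{13} (1979), 115--123.

\bibitem{Dud}
R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{Golse}
F. Golse, \emph{On the dynamics of large particle systems in the mean field limit}, arXiv:1301.5494.

\bibitem{GMR}
F. Golse, C. Mouhot, V. Ricci, \emph{Empirical measures and Vlasov hierarchies}, Kinet. Relat. Models \textbf{6} (2013), 919--943; arXiv:1309.0222 (theorem numbers refer to the arXiv version).

\bibitem{Gru}
F. A. Gr\"unbaum, \emph{Propagation of chaos for the Boltzmann equation}, Arch. Rational Mech. Anal. \textbf{42} (1971), 323--345.

\bibitem{HKZ}
S.-Y. Ha, J. Kim, X. Zhang, \emph{Uniform stability of the Cucker-Smale model and its application to the mean-field limit}, Kinet. Relat. Models \textbf{11} (2018), 1157--1181.

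\bibitem{PS}
A. Pinzi, G. Savar\'e, \emph{Nested superposition principle for random measures and the geometry of the Wasserstein on Wasserstein space}, arXiv:2510.07523.

\bibitem{Spohn}
H. Spohn, \emph{On the Vlasov hierarchy}, Math. Methods Appl. Sci. \textbf{3} (1981), 445--455.

\bibitem{Tanaka}
H. Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 469--488.

\end{thebibliography}

\end{document}
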